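\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Optimal Dissipative Quantum Multiplicative Weights:\\
An Unconditional Regret Separation via Transverse-Field Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well efficient classical and quantum learners can do in an
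online game with exponentially many actions, and show that matrix
multiplicative weights attains the quantum optimum. The actions are the words
of an explicit code of length $n$ and rate $R$. Each loss is a function of $n$
black-box feature bits of the action. For every Lipschitz loss, the optimal
classical value is the least average of the loss over a subcube with $Rn$ fixed
bits. The optimal quantum value is its least expectation over $n$-qubit states
with at most $Rn$ transverse excitations. Both values are attained against
adaptive adversaries with $\poly(n)$ queries per round, and neither can be
improved with $2^{o(n/\log n)}$ queries. For lattice losses the optimal quantum
learner runs in polynomial time: it thermalizes under the cumulative loss plus
a transverse field and converts the resulting state into a codeword. For
$R>1/2$ the quantum regret is $O(\sqrt{nT})$, whereas classical learners can be
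forced to regret $(1-o(1))T$. No complexity assumption is used, and the
separation persists when the features arrive as a classical stream and memory
is the bounded resource. Finally, we locate the quantum threshold for sampling
interacting Gibbs distributions on the code. It lies where the Fisher
information per site equals $R$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The multiplicative-weights rule plays the Gibbs distribution of the losses seen
so far, and has regret $O(\sqrt{T\log d})$ over $d$
actions~\cite{ahk,shalev}. Its matrix version (MMW) plays a Gibbs state
instead~\cite{tsuda,warmuth}. The bound stays useful when $d$ is exponentially
large. The obstacle in that regime is computational, because the learner must
draw an action from the Gibbs state.

Open quantum systems can prepare states by relaxing to
them~\cite{verstraete}. Trisetyarso, Yulianti and Surendro~\cite{tys} (TYS)
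proposed to run multiplicative weights in this way, and called the scheme
dissipative quantum multiplicative weights (DQMW). Their main claim is a game
with queried losses in which DQMW has sublinear regret and all efficient
classical learners have linear regret. It is conditional on a realizability
hypothesis and on constant-error hardness of the Gibbs sampling problem of
Bergamaschi, Chen and Liu~\cite{bcl}. The known proofs of such hardness need an
average-case conjecture as well as non-collapse of the polynomial
hierarchy~\cite{bcl,rw}. The TYS argument also has a gap. The hidden label of
their game is drawn independently of the learner's Gibbs samples, so those
samples cannot identify it, and the classical reduction needs a hard sample to
generate the loss. We use none of their theorems.

\paragraph{Conceptual contribution.}
We exhibit a game in which the separation holds without assumptions and the
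power of both kinds of learner can be computed for every Lipschitz loss. The
actions and losses are classical, yet the optimal efficient strategy is
noncommutative. A limit on quantum queries turns out to act as a limit on the
transverse excitation number $N=\sum_i(1-X_i)/2$ of an $n$-qubit state. The
Lagrange multiplier of this constraint is a transverse field. The right object
to play is therefore the Gibbs state of the cumulative loss in that field.

The game builds on the search problem of Yamakawa and Zhandry~\cite{yz}, which
asks for a codeword with prescribed hash bits. Their algorithm and decoded
quantum interferometry (DQI)~\cite{dqi} both descend from Regev's
reduction~\cite{regev}. The closest earlier result is due to Kramer et
al.~\cite{kramer}. For the additive objective that counts satisfied
coordinates, they prove that $(1+R)/2$ is the classical limit under membership
queries and that DQI exceeds it. Sun and Wootters~\cite{sw} give related oracle
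separations. Communication and streaming separations for such problems appear
in~\cite{ggjl,wy,bdj}, and algorithms for richer objectives and for Gibbs
states in~\cite{rs,sf}. To our knowledge, these works neither give matching
bounds for general interacting objectives nor treat regret. Our contributions
are the following.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Optimal learners for every Lipschitz loss.}
We prove matching upper and lower bounds for classical learners and for quantum
learners (Theorem~\ref{thm:optimal}). The loss may couple the feature bits in
any way. The quantum optimum is attained by MMW.

\item \emph{A dissipative realization and an unconditional separation.}
For lattice losses, the states of the optimal learner are prepared by an
explicit detailed-balance generator with a constant gap and constant noise
tolerance (Theorem~\ref{thm:dissipative}). At $R>1/2$ we obtain regret
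$O(\sqrt{nT})$ against $(1-o(1))T$. Classical simulators of the adaptive
transcript then have error exponentially close to~$1$
(Theorem~\ref{thm:separation}).

\item \emph{The hard window for interacting Hamiltonians.}
We find the exact point at which quantum sampling of a Gibbs distribution on
the code ceases to be possible (Theorem~\ref{thm:window}). For the Ising chain
there is a window of constant temperatures with quantum advantage at every
rate.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:results} defines the game and describes the results.
Section~\ref{sec:discussion} discusses their limits, and
Section~\ref{sec:methods} lists the conventions and the published theorems that
we use. Formal statements and proofs are in Appendix~\ref{app:main}. The
required properties of the code are proved in Appendix~\ref{app:code}.

\section{Results}
\label{sec:results}

\subsection{The game}
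\label{sec:game}

Fix $R\in(0,1)$ and put $k=\lfloor Rn\rfloor$. Let $q$ be the least power of
two above $n^2$, let $\omega$ generate $\F_q^\times$, and let $\Sigma=\F_q^n$.
The action set is the folded Reed--Solomon code $C\subset\Sigma^n$, whose words
are
\[
x_i=\bigl(f(\omega^{(i-1)n}),\dots,f(\omega^{in-1})\bigr)\quad(1\le i\le n),
\qquad f\in\F_q[X],\quad \deg f<kn .
\]
Tables $h_i:\Sigma\to\{0,1\}$ give each action the features
$h(x)=(h_1(x_1),\dots,h_n(x_n))$. We call $h$ \emph{regular} if
\begin{equation}
\Bigl|\,2^n\Pr_{x\in C}[h(x)=y]-1\Bigr|\le 2^{-n}
\qquad\text{for all }y\in\{0,1\}^n .
\label{eq:regular}
\end{equation}
A uniformly random $h$ is regular with probability at least $1-2^{-n}$
(Lemma~\ref{lem:regular}). Our algorithms work for every regular $h$, and our
lower bounds hold for random $h$.

In round $t$ the learner picks $x_t\in C$. At the same time an adversary, who
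knows $h$ and the past, picks $c_t:\{0,1\}^n\to[0,1]$. The learner suffers
$c_t(h(x_t))$ and is told $c_t$. Its regret is
\[
\sum_{t=1}^T c_t(h(x_t))-\min_{x\in C}\sum_{t=1}^T c_t(h(x)).
\]
We write $\bar c=T^{-1}\sum_t c_t$. A function on $\{0,1\}^n$ is
\emph{$\Lambda$-Lipschitz} if flipping one bit changes it by at most
$\Lambda/n$.

A quantum learner may query the tables in superposition. A classical learner
may make \emph{probes}, each of which returns an arbitrary one-bit function of
one whole table. A learner is \emph{$b$-bounded} if it makes at most
$2^{bn/\log n}$ queries or probes during the game. Its other computation is
unrestricted. Probes cover two models:
\begin{itemize}[leftmargin=*]
\item \emph{Queries.} A table entry costs one probe, and the loss of any action
costs $n$ probes.
\item \emph{Streams.} Suppose the tables stream past, one after another, once
per round. A learner with $M$ bits of memory is simulated by $nMT$ probes,
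which read its memory after each table.
\end{itemize}

\subsection{Theoretical results}

View a function $c$ on $\{0,1\}^n$ as a diagonal operator on $n$ qubits. Let
$\Pi_r$ project onto the eigenspaces of $N=\sum_i(1-X_i)/2$ with eigenvalue at
most $rn$. Define
\begin{align*}
S_r(c)&=\min\{\text{average of $c$ over a subcube with at most $rn$ fixed bits}\},\\
Q_r(c)&=\min\{\bra\psi c\ket\psi:\ \|\psi\|=1,\ \Pi_r\psi=\psi\},\\
G_r(c)&=\max_{\Gamma\ge0}\,\bigl[\lambda_{\min}(c+\Gamma N/n)-\Gamma r\bigr].
\end{align*}
Then $\min c\le G_r\le Q_r\le S_r$. The range of $\Pi_r$ consists of the
polynomials of degree at most $rn$, so $Q_r$ is Lasserre's sum-of-squares upper
bound on $\min c$~\cite{lasserre}.

First, for Lipschitz losses and $T\gg n$, the best average loss of an efficient
learner is, to any fixed accuracy,
\[
S_R(\bar c)\ \text{ for classical learners},\qquad
Q_R(\bar c)\ \text{ for quantum learners}
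\]
(Theorem~\ref{thm:optimal}). The upper bounds hold for all adaptive loss
sequences. The lower bounds hold for each constant sequence $c_t=c$, even if it
is announced in advance. When $c$ is the fraction of ones, $1-S_R$ is the
classical threshold of~\cite{kramer} and $1-Q_R$ is the semicircle value
of~\cite{dqi} at degree $Rn$. Our subject is the general case.

Second, for lattice losses the quantum value is $G_R$. It is attained in
polynomial time from Gibbs states of the form
\[
\rho_t\propto\exp\Bigl(-\eta\sum_{s<t}\tilde c_s-\Gamma_tN\Bigr),
\]
where $\tilde c_s$ is $c_s$ with a small fraction of its terms dropped
(Theorem~\ref{thm:dissipative}). One pass over the classical stream per round
suffices, so coherent oracle access is not needed.

Third, at $R>1/2$ the quantum learner has regret $O(\sqrt{nT})$ for all losses.
Bounded classical learners have regret $(1-e^{-\Omega(n)})T$ on the masking
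loss $\one[y\ne z]$. At $R<1/2$ bounded quantum learners do too
(Theorem~\ref{thm:separation}).

Fourth, consider a bounded-degree Hamiltonian on the features at constant
temperature. Under a concentration hypothesis, its Gibbs distribution on $C$
can be sampled with few quantum queries if its Fisher information per site is
below $R$, and cannot if it is above $R$ (Theorem~\ref{thm:window}).

\subsection{Application: the Ising chain}
\label{sec:ising}

Let $c(y)=n^{-1}\sum_{i<n}\one[y_i\ne y_{i+1}]$. The optimal classical average
loss is $(1-R)/2$. The optimal quantum average loss is
\begin{equation}
g(R)=\max_{\Gamma\ge0}\Bigl[\frac{1+\Gamma}{2}
-\frac1{2\pi}\int_0^\pi\sqrt{1+\Gamma^2+2\Gamma\cos\theta}\,d\theta-\Gamma R\Bigr].
\label{eq:ising}
\end{equation}
The limit on all bounded quantum learners is thus a Legendre transform of the
ground energy of the transverse-field Ising chain. At $R=\frac12-\frac1\pi$ the
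optimal field is the critical one, $\Gamma=1$. The quantum and classical losses
are then $\frac12-\frac1\pi\approx0.18$ and $\frac14+\frac1{2\pi}\approx0.41$.

Now consider the Gibbs distribution of $-\sum_iZ_iZ_{i+1}$ on $C$ at inverse
temperature $\beta$. It can be sampled in quantum polynomial time, and by no
bounded classical algorithm, whenever
\begin{equation}
R<\tanh\beta<\sqrt{2R}.
\label{eq:isingwindow}
\end{equation}
For $\tanh\beta>\sqrt{2R}$ bounded quantum algorithms fail as well.
Appendix~\ref{app:ising} derives these statements.

\section{Discussion}
\label{sec:discussion}

TYS asked for an online problem on which thermal multiplicative weights beats
every efficient classical learner. In our game it does so unconditionally, and
no efficient quantum learner does asymptotically better.

The results have four limitations. First, the lower bounds concern queries or
memory. We do not prove a time separation for explicitly described losses, or
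constant-error sampling hardness for an explicit lattice Hamiltonian. The
quantum lower bound covers queries only. Second, dissipation prepares the
$n$-qubit state, but a coherent circuit turns that state into an action. This
circuit is where classical simulation breaks down. We assume that it is
noiseless, and it is not a near-term circuit. Third, for general losses only
the number of queries is polynomial, since minimizing $c$ can itself be
NP-hard. Fourth, the classical condition in Theorem~\ref{thm:window} is
sufficient for hardness and is not claimed to be necessary.

\paragraph{Broader implications.}
Subcubes and sums of squares are known to characterize classical and quantum
query complexity in expectation~\cite{klw}. There the degree is the number of
queries. Here the degree is set by the rate of the code and does not move as
the number of queries grows from polynomial to nearly exponential. As a result,
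solving a transverse-field lattice model determines the limit of all efficient
quantum algorithms for the corresponding game.

\section{Methods}
\label{sec:methods}

\subsection{Theoretical analysis}

All results are analytic. The parameters $R,\varepsilon,\Lambda,\beta$ are
constants, $n$ is sufficiently large, and $T\le2^{n/\log n}$. In particular
$Te^{-\Omega(n)}=o(1)$. Polynomials may depend on the constants, and real
arithmetic is carried out to $\poly(n)$ bits. Distances between distributions
are in total variation. The \emph{sites} are the pairs
$(i,\sigma)\in[n]\times\Sigma$, and the sites of a codeword $x$ are the pairs
$(i,x_i)$. By polynomial interpolation, any $k$ symbols of a uniform codeword
are independent and uniform.

\subsection{Published results used}

Besides the inequalities of Hoeffding, McDiarmid and Pinsker and the gentle
measurement lemma, we use three results.

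\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \emph{Regularized leader}~\cite[Theorem~2.11]{shalev}. Let $\mathcal K$
be a closed convex set of $d$-dimensional states and let $0\le M_t\le1$. Let
$\rho_t$ minimize $\eta\sum_{s<t}\Tr M_s\rho+\Tr\rho\ln\rho$ over $\mathcal K$.
Then
\[
\sum_t\Tr M_t\rho_t\le\min_{\rho\in\mathcal K}\sum_t\Tr M_t\rho+\eta T+\frac{\ln d}{\eta}.
\]
The strong convexity required by the cited theorem is the quantum Pinsker
inequality. We always take $\eta=\sqrt{n/T}$ and $d\le3^n$, so the excess is at
most $(1+\ln3)\sqrt{nT}$.

\item \emph{List decoding}~\cite[Theorem~7]{guruswami}. Consider an $m$-folded
Reed--Solomon code of rate $R'$ over $\F_q$, and let $1\le s\le m$. Given a
word, one can find in polynomial time an affine space of dimension at most
$s-1$ that contains every codeword within relative distance
$\frac{s}{s+1}\bigl(1-\frac{mR'}{m-s+1}\bigr)$ of it.

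\item \emph{Transverse-field Ising chain}~\cite{pfeuty}. The ground energy per
site of $-\sum_iZ_iZ_{i+1}-\Gamma\sum_iX_i$ tends to
$-\frac1\pi\int_0^\pi\sqrt{1+\Gamma^2+2\Gamma\cos\theta}\,d\theta$.
\end{enumerate}

\appendix

\section{The sampling primitive, its hardness, and the separation}
\label{app:main}

\subsection{The sampling primitive}

The \emph{lift} of an $n$-qubit state $\rho$ is the following distribution on
$C$. Measure $\rho$ in the computational basis to get $y$, and then pick a
uniform codeword with $h(x)=y$. We sample it by Regev's reduction. List
decoders have been used within this reduction before~\cite{yz,ct,hy,jo}. We
need a version that accepts an arbitrary unknown input state.

\begin{lemma}[Lifting a state to an action]
\label{lem:lift}
Fix $r<R$ and let $h$ be regular. There is a polynomial-time quantum algorithm
with the following property. Given $\poly(n)$ copies of any state $\rho$ with
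$\Tr\rho\Pi_r\ge1-\tau\ge\frac12$, it samples the lift of $\rho$ with error at
most $\sqrt\tau+2^{-n/2}$. It uses $\poly(n)$ parallel queries, or one pass over
the stream.
\end{lemma}

\begin{proof}
We describe one attempt, which consumes one copy. Measure $\{\Pi_r,1-\Pi_r\}$
and fail on the second outcome. On the first outcome the state moves by at most
$\sqrt\tau$ in trace distance. By linearity it now suffices to follow a pure
state $\psi=\Pi_r\psi$.

\emph{Step 1: encode the features.} Let $\ket u$ be the uniform superposition
on $\Sigma$ and let
$\ket{h_i}=|\Sigma|^{-1/2}\sum_\sigma(-1)^{h_i(\sigma)}\ket\sigma$. Since $x_i$
is uniform for uniform $x\in C$, \eqref{eq:regular} shows that
$m_i=\langle u|h_i\rangle$ has $|m_i|\le2^{-n}$. Attach a register $\ket u$ to
qubit $i$. Controlled on the qubit being $\ket-$, apply the phase
$(-1)^{h_i(\sigma)}$. Controlled on the register being orthogonal to $\ket u$,
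apply $Z$ to the qubit. The effect is
\[
\ket+\mapsto\ket+\ket u,\qquad
\ket-\mapsto\ket+\ket{h_i}+m_i(\ket--\ket+)\ket u .
\]
Doing this for all $i$ produces, up to norm $O(n2^{-n})$, the vector
$\ket+^{\otimes n}\ket\Psi$, where
\[
\ket\Psi=(2/|\Sigma|)^{n/2}\sum_{\sigma\in\Sigma^n}\psi(h(\sigma))\ket\sigma .
\]

\emph{Step 2: restrict to the code.} The Fourier transform on $\Sigma$ sends
$\ket u$ to $\ket0$. Since $\psi=\Pi_r\psi$, the transform $\sum_ea_e\ket e$ of
$\ket\Psi$ is supported on words with at most $rn$ nonzero symbols. Write
$C=\{\mathsf Gz:z\in\F_q^{kn}\}$. By Lemma~\ref{lem:dual}, the words of this
weight with a given syndrome $\mathsf G^{\mathsf T}e$ can be listed in
polynomial time. There are at most $L=\poly(n)$ of them, where we take $L$ to
be a power of two. Let $j(e)$ be the lexicographic position of $e$ in its list.
The map $e\mapsto(\mathsf G^{\mathsf T}e,j(e))$ and its inverse are efficient,
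so we can apply it in place.

Project the second register onto the uniform superposition over $[L]$, failing
otherwise, and Fourier transform the first. Let $\chi$ be the additive character
of $\F_q$ used in the transforms. The amplitude of $z$ is
\[
\frac1{\sqrt{L|C|}}\sum_ea_e\,\chi(e\cdot\mathsf Gz)
=\sqrt{\frac{|\Sigma|^n}{L|C|}}\,\langle\mathsf Gz|\Psi\rangle
=\sqrt{\frac{2^n}{L|C|}}\;\psi(h(\mathsf Gz)).
\]
Measure $z$ and output $\mathsf Gz$. By \eqref{eq:regular}, the subnormalized
output law is within $O(n2^{-n})$ of $1/L$ times the lift of $\psi$.

\emph{Step 3: repeat.} Run $2nL$ attempts in parallel and return the first
success. All of them fail with probability at most $2^{-n}$. Normalization
turns the error of one attempt into $O(Ln2^{-n})$, which proves the bound. The
tables enter only through the controlled phases of Step~1. These are products
of commuting gates, one for each table entry, so they can be applied during a
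single pass.
\end{proof}

\subsection{Classical and quantum hardness of the sampling primitive}

An algorithm \emph{hits} a set $A\subseteq\{0,1\}^n$ if it outputs $x\in C$
with $h(x)\in A$. The next two lemmas apply to every set $A$. The first adapts
the dangerous-codeword argument of~\cite{yz,ggjl} to probes.

\begin{lemma}[Classical hardness]
\label{lem:classical}
For all $\varepsilon,a>0$ there is $b>0$ such that the following holds. Suppose
$A$ has density at most $e^{-an}$ in every subcube with at most
$(R+\varepsilon)n$ fixed bits. Then, for random $h$, a $b$-bounded classical
algorithm hits $A$ with probability at most $e^{-bn}$.
\end{lemma}

\begin{proof}
Fix the coins. The algorithm becomes a binary tree of depth
$M\le2^{bn/\log n}$. Let $P(w)$ be the probability of reaching node $w$. Each
probe concerns one table, so the tables remain independent given $w$. Call $w$
\emph{rare} if $P(w)<2^{-M-n}$. A run meets a rare node with probability at
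most $2^{1-n}$.

Put $\theta=a/2$. A site $(i,\sigma)$ is \emph{exposed} at $w$ if
$|\Pr[h_i(\sigma)=1\mid w]-\frac12|>\theta/2$. A codeword is \emph{marked} at
$w$ if more than $(R+\varepsilon)n$ of its sites are exposed. At a node that is
not rare, the entropy of $h$ is within $M+n$ bits of its maximum. By
subadditivity and Pinsker's inequality, at most $2(M+n)/\theta^2$ sites are
exposed there. For small $b$, Lemma~\ref{lem:recover} then allows at most
$e^{an/4}$ marked codewords.

Suppose $x$ is unmarked at $w$. The bits of $h(x)$ are independent given $w$.
After conditioning on the exposed bits, the law of $h(x)$ is at most
$(1+\theta)^n$ times the uniform law on a subcube with at most
$(R+\varepsilon)n$ fixed bits. Hence
\begin{equation}
\Pr[h(x)\in A\mid w]\le e^{\theta n}e^{-an}=e^{-an/2}.
\label{eq:unmarked}
\end{equation}

Let $X_w$ be the set of codewords that are unmarked at $w$ and marked at a
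child of $w$ that is not rare. Then $|X_w|\le2e^{an/4}$. Nothing is marked at
the root. So, on a run without rare nodes, the output is either unmarked at the
leaf or lies in $X_w$ for some internal node $w$ of the run. The sum of $P(w)$
over internal nodes is at most $M$. By \eqref{eq:unmarked} and a union bound,
the algorithm hits $A$ with probability at most
\[
2^{1-n}+e^{-an/2}+2Me^{-an/4}.
\]
This is at most $e^{-bn}$ for small $b$.
\end{proof}

The quantum bound works with a purified oracle, as in Zhandry's recording
method~\cite{zhandry}.

\begin{lemma}[Quantum hardness]
\label{lem:quantum}
For all $\varepsilon,a>0$ there is $b>0$ such that the following holds. Suppose
$\|\one_A\Pi_{R+\varepsilon}\|\le e^{-an}$. Then, for random $h$, a $b$-bounded
quantum algorithm hits $A$ with probability at most $e^{-bn}$.
\end{lemma}

\begin{proof}
Put $\kappa=e^{-an}$, and let the algorithm make $M$ queries. Defer its
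measurements. Store $h$ in one qubit per site, initially $\ket+$. In phase form
a query is $U=\sum_{s,v}\ket{s,v}\bra{s,v}\otimes Z_s^{v}$, where $s$ is a site
and $v$ is a bit. Label the $X$ basis of the oracle by the set $D$ of sites in
state $\ket-$. A query changes $D$ by at most one site, so $|D|\le M$
throughout.

The sites of a codeword $x$ carry $n$ qubits. Let $A_x$ and $N_x$ be $\one_A$
and $N$ on those qubits, and define
\[
B_x=\one[N_x>(R+\varepsilon)n],\qquad
B'_x=\one[N_x>(R+\varepsilon)n-1],\qquad
W_x=B_xA_xB_x .
\]
The hypothesis says $\|A_x(1-B_x)\|\le\kappa$, so $\|W_x-A_x\|\le2\kappa$. We
track the potential $\Phi=\sum_{x\in C}\langle W_x\rangle$. It starts at zero,
and gates on the algorithm's registers do not change it.

Consider $\Delta_x=U^\dagger W_xU-W_x$. The query commutes with $A_x$, so
$\|\Delta_x\|\le4\kappa$. It changes $N_x$ by at most one, so
$B_xU=B_xUB'_x$, and therefore $\Delta_x=B'_x\Delta_xB'_x$. One query thus
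raises $\Phi$ by at most $4\kappa\langle\sum_xB'_x\rangle$. The operator
$\sum_xB'_x$ is diagonal in $D$. Its eigenvalue counts the codewords with more
than $(R+\varepsilon)n-1$ sites in $D$. By Lemma~\ref{lem:recover}, applied with
$\varepsilon/2$, this count is at most $e^{an/2}$ for small $b$. At the end,
therefore, $\Phi\le4Me^{-an/2}$.

Let $\Xi$ be the final state, and let $O_x$ project onto output $x$. The
projector $O_x$ commutes with $A_x$ and $B_x$. The probability of hitting $A$
is
\[
\sum_x\|A_xO_x\Xi\|^2
\le2\sum_x\|A_xB_x\Xi\|^2+2\kappa^2\sum_x\|O_x\Xi\|^2
\le2\Phi+2\kappa^2 .
\]
This is at most $e^{-bn}$ for small $b$.
\end{proof}

To use Lemma~\ref{lem:quantum} for a general loss, we must turn a variational
bound into an exponentially small overlap. The next lemma does this without
any knowledge of the spectrum of the loss.

\begin{lemma}[Localization]
\label{lem:local}
Let $r,\delta>0$ be constants with $r+\delta<1$. Suppose
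$\|\one_A\Pi_r\|\ge e^{-\delta^2n/4}$. Then some unit vector $\phi$ is
supported within Hamming distance $\delta n$ of $A$ and satisfies
$\|(1-\Pi_{r+\delta})\phi\|\le e^{-\delta^2n/4}$.
\end{lemma}

\begin{proof}
Choose a unit vector $v$ supported on $A$ with
$\|\Pi_rv\|\ge e^{-\delta^2n/4}$. Put $j=\lfloor\delta n\rfloor$ and
$v'=(1-N/n)^jv$. Each factor flips at most one bit, so $v'$ has the required
support. Since $0\le1-N/n\le1$,
\[
\|v'\|\ge(1-r)^je^{-\delta^2n/4},\qquad
\|(1-\Pi_{r+\delta})v'\|\le(1-r-\delta)^j\le(1-r)^je^{-\delta j}.
\]
As $\delta j\ge\delta^2n/2$, the vector $\phi=v'/\|v'\|$ works.
\end{proof}

We now apply these lemmas to Gibbs sampling. Let $H=H_n$ be a sum of real terms
on $\{0,1\}^n$. Assume that each term has magnitude at most one and involves
$O(1)$ bits, and that each bit occurs in $O(1)$ terms. Put
\[
\mu\propto e^{-\beta H},\qquad \psi=\sqrt\mu,\qquad
V(y)=\frac1{2n}\sum_i\Bigl(1-\frac{\psi(y^i)}{\psi(y)}\Bigr),
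\]
where $y^i$ is $y$ with bit $i$ flipped. The mean of $V$ is the discrete Fisher
information per site,
\[
\E_\mu V=\frac1{4n}\sum_{i,y}\bigl(\psi(y)-\psi(y^i)\bigr)^2 .
\]
Let $\mu_h(x)\propto e^{-\beta H(h(x))}$ be the Gibbs distribution on $C$.

\begin{theorem}[The hard window]
\label{thm:window}
Suppose $V$ converges in $\mu$-probability to a constant $F$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $F<R$, then for every regular $h$ a quantum algorithm samples $\mu_h$
with error $o(1)$ using $\poly(n)$ queries. It runs in polynomial time if
$\ket\psi$ can be prepared in polynomial time.
\item If $F>R$, there is $b>0$ such that every $b$-bounded quantum sampler has
error $1-o(1)$ on average over $h$.
\item Suppose $H/n\to u$ in $\mu$-probability, and
$u<\liminf_nS_{R+\varepsilon}(H/n)$ for some $\varepsilon>0$. Then the
conclusion of (ii) holds for classical samplers.
\end{enumerate}
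\end{theorem}

\begin{proof}
For regular $h$, the law $\mu_h$ is within $O(2^{-n})$ of the lift of $\psi$.
The functions $V$ and $H/n$ are bounded and $\Lambda$-Lipschitz for a constant
$\Lambda\ge1$.

\emph{Part (i).} The definition of $V$ says that $(N/n)\psi=V\psi$. Hence
$\|(N/n-F)\psi\|^2=\E_\mu(V-F)^2\to0$. By Chebyshev's inequality,
$\|(1-\Pi_r)\psi\|\to0$ for $r=(F+R)/2$. Apply Lemma~\ref{lem:lift}.

\emph{Part (ii).} Write any vector as $\phi=f\psi$. The standard ground-state
transform gives
\begin{equation}
\bra\phi(N/n-V)\ket\phi
=\frac1{4n}\sum_{i,y}\psi(y)\psi(y^i)\,|f(y)-f(y^i)|^2\ge0 .
\label{eq:ground}
\end{equation}
Let $F=R+5\varepsilon$, and note that $F\le\frac12$. Put
$\delta=\varepsilon/\Lambda$ and $A=\{V\ge R+4\varepsilon\}$. Suppose that
$\|\one_A\Pi_{R+\delta}\|\ge e^{-\delta^2n/4}$. Lemma~\ref{lem:local} then gives
a unit vector with $\langle V\rangle\ge R+3\varepsilon$ and
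$\langle N/n\rangle\le R+2\varepsilon+o(1)$, contradicting \eqref{eq:ground}. So
Lemma~\ref{lem:quantum} applies, and a bounded sampler hits $A$ with
probability $o(1)$. For regular $h$, a sample from $\mu_h$ hits $A$ with
probability $1-o(1)$.

\emph{Part (iii).} Choose $\delta>0$ with $u+2\delta\le S_{R+\varepsilon}(H/n)$
for large $n$, and let $A=\{H/n\le u+\delta\}$. By McDiarmid's inequality, $A$
has density at most $e^{-2\delta^2n/\Lambda^2}$ in every subcube with at most
$(R+\varepsilon)n$ fixed bits. Apply Lemma~\ref{lem:classical} and conclude as
in (ii).
\end{proof}

\subsection{From single-round hardness to optimal learners}

\begin{theorem}[Optimal classical and quantum learners]
\label{thm:optimal}
Fix $\Lambda\ge1$ and $0<\varepsilon<\min(R,1-R)/3$. There is $b>0$ such that
the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Achievability.} A quantum learner with $\poly(n)$ queries per round
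satisfies, for every regular $h$ and every adversary,
\[
\E\sum_{t=1}^Tc_t(h(x_t))\le T\,\E\,Q_{R-\varepsilon}(\bar c)+3\sqrt{nT}.
\]
A classical learner with $\poly(n)$ queries per round satisfies the same bound
with $S_{R-\varepsilon}$ in place of $Q_{R-\varepsilon}$.

\item \emph{Lower bounds.} Let $c_t=c$ be any $\Lambda$-Lipschitz loss and let
$h$ be random. In each round, every $b$-bounded quantum learner suffers at least
$Q_{R+\varepsilon}(c)-\varepsilon$ with probability at least $1-e^{-bn}$. The
same holds for $b$-bounded classical learners with $S_{R+\varepsilon}$ in place
of $Q_{R+\varepsilon}$.

\item \emph{The bounds match.} For every $\Lambda$-Lipschitz loss $c$, both
$Q_{R-\varepsilon}(c)-Q_{R+\varepsilon}(c)$ and
$S_{R-\varepsilon}(c)-S_{R+\varepsilon}(c)$ are at most
$4\Lambda\varepsilon/R+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i).} Let $\Pi=\Pi_{R-\varepsilon}$, and let $\mathcal K$ be the set
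of states on its range. The minimizer in (F1) is the MMW state
\[
\rho_t\propto\Pi\exp\Bigl(-\eta\sum_{s<t}\Pi c_s\Pi\Bigr)\Pi .
\]
It does not involve $h$, so copies of it cost no queries. The learner plays its
lift, using Lemma~\ref{lem:lift}. Given the past and $c_t$, the expected loss is
at most $\Tr c_t\rho_t+2^{-n/2}$. Now apply (F1), which holds for every realized
loss sequence.

The classical learner runs scalar multiplicative weights over the at most $3^n$
subcubes with at most $(R-\varepsilon)n$ fixed bits. The loss of a subcube is
the average of $c_t$ over it. Having drawn a subcube, the learner finds for each
fixed bit $y_i$ a uniform symbol with $h_i(x_i)=y_i$, using at most $n$ trials
of rejection sampling. It completes these symbols to a uniform codeword. At most
$k$ symbols were prescribed, so the result is uniform among the codewords whose
features lie in the subcube. By \eqref{eq:regular}, its features are within
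$O(n2^{-n})$ of uniform on the subcube, counting failed trials. Apply (F1) to
diagonal states.

\emph{Part (ii).} Each action $x_t$ is the output of a $b$-bounded algorithm.
In the classical case, let $A=\{c\le S_{R+\varepsilon}(c)-\varepsilon\}$.
McDiarmid's inequality verifies the hypothesis of Lemma~\ref{lem:classical}
with $a=2\varepsilon^2/\Lambda^2$.

In the quantum case, let $A=\{c\le Q_{R+\varepsilon}(c)-\varepsilon\}$ and
$\delta=\varepsilon/(2\Lambda)$. Suppose that
$\|\one_A\Pi_{R+\delta}\|\ge e^{-\delta^2n/4}$. Lemma~\ref{lem:local} and the
Lipschitz condition give a unit vector $\phi$ with
$\bra\phi c\ket\phi\le Q_{R+\varepsilon}(c)-\varepsilon/2$. Since
$2\delta\le\varepsilon$, this vector is within $e^{-\Omega(n)}$ of a unit vector
in the range of $\Pi_{R+\varepsilon}$. That contradicts the definition of
$Q_{R+\varepsilon}$. Hence the overlap is less than $e^{-\delta^2n/4}$, and
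Lemma~\ref{lem:quantum} applies.

\emph{Part (iii).} Take a minimizer for $Q_{R+\varepsilon}$, and reset each
qubit to $\ket+$ independently with probability
$p=4\varepsilon/(R+\varepsilon)$. In the computational basis this rerandomizes
$pn$ bits on average, so $\langle c\rangle$ grows by at most $\Lambda p$. In the
$X$ basis it removes each excitation independently with probability $p$. There
were at most $(R+\varepsilon)n$ excitations, and
$(1-p)(R+\varepsilon)=R-3\varepsilon$. By Hoeffding's inequality, the new state
has $N\le(R-\varepsilon)n$ except with probability $e^{-\Omega(n)}$. Projecting
with $\Pi_{R-\varepsilon}$ proves the claim for $Q$. For $S$, release at most
$2\varepsilon n+1$ fixed bits of an optimal subcube. Its average changes by at
most $2\Lambda\varepsilon+o(1)$.
\end{proof}

\subsection{Dissipative realization and noise robustness}

Arrange the $n$ bits in a box of fixed dimension. A \emph{lattice loss} has the
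form $c=n^{-1}\sum_ic^{(i)}$, where each $c^{(i)}$ takes values in $[0,1]$ and
depends only on the bits within a fixed distance of $i$. Such losses are
$O(1)$-Lipschitz.

\begin{theorem}[An optimal dissipative learner]
\label{thm:dissipative}
Fix $0<\varepsilon<R$ and a dissipation rate $\gamma_0>0$. For lattice losses
there is a learner with $\poly(n)$ time per round such that, for every regular
$h$ and every adversary,
\[
\E\sum_{t=1}^Tc_t(h(x_t))\le T\bigl(\E\,G_{R-\varepsilon}(\bar c)+\varepsilon\bigr)+3\sqrt{nT}.
\]
The learner lifts states prepared by running detailed-balance generators on
blocks of $O(1)$ qubits for time $\gamma_0^{-1}\ln(8/\varepsilon)$. The bound
still holds if each block is also subject to a Lindbladian noise term of diamond
norm $\delta\le\varepsilon\gamma_0/4$. In the streaming model the learner uses
one pass per round and $\poly(n)$ qubits and bits of memory.
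\end{theorem}

\begin{proof}
\emph{Step 1: the Gibbs state.} Cut the box into blocks $B$ of constant size so
that at most $\varepsilon n/2$ terms cross a boundary. Let $\tilde c_t$ be $c_t$
without those terms, so that
$\tilde c_t\le c_t\le\tilde c_t+\varepsilon/2$. Apply (F1) to the losses
$\tilde c_t$ and the set
\[
\mathcal K=\{\rho:\Tr\rho N\le(R-\varepsilon)n\}.
\]
By the Gibbs variational principle, the minimizer is
\[
\rho_t\propto\exp\Bigl(-\eta\sum_{s<t}\tilde c_s-\Gamma_tN\Bigr),
\]
where $\Gamma_t\ge0$ is the least field for which $\rho_t\in\mathcal K$. This
state is a product $\bigotimes_B\rho_{t,B}$. The mean of $N$ is nonincreasing in
the field $\Gamma$. Comparing free energies with $\ket+^{\otimes n}$ bounds this
mean by $(\eta T+n)/\Gamma$. So bisection finds $\Gamma_t$ in polynomial time.
Finally, semidefinite duality gives
$\min_{\rho\in\mathcal K}\Tr\bar c\rho=G_{R-\varepsilon}(\bar c)$. Hence
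\begin{equation}
\sum_t\Tr\tilde c_t\rho_t\le T\,G_{R-\varepsilon}(\bar c)+3\sqrt{nT}.
\label{eq:ftrl}
\end{equation}

\emph{Step 2: relaxation.} Write $\rho_{t,B}=\sum_j\pi_j\ket j\bra j$, and use
the jumps $\sqrt{\gamma_0\pi_j}\,\ket j\bra l$ for all $j,l$. Their rates obey
detailed balance. The generator is
$\sigma\mapsto\gamma_0(\rho_{t,B}\Tr\sigma-\sigma)$, which has gap $\gamma_0$. We
use gap contraction as TYS do, but within each block. With noise
$\mathcal L_B$,
\[
\dot\sigma_B=-\gamma_0(\sigma_B-\rho_{t,B})+\mathcal L_B\sigma_B .
\]
After time $\tau=\gamma_0^{-1}\ln(8/\varepsilon)$ this gives
\[
\|\sigma_B-\rho_{t,B}\|_1\le2e^{-\gamma_0\tau}+\delta/\gamma_0\le\varepsilon/2 .
\]
Starting from a product state, we obtain $\sigma=\bigotimes_B\sigma_B$. Both
$\tilde c_t$ and $N/n$ are sums of block observables with spectrum in
$[0,|B|/n]$. Their means in $\sigma$ and in $\rho_t$ therefore differ by at most
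$\varepsilon/4$.

\emph{Step 3: lifting.} In $\sigma$, the observable $N$ is a sum of independent
bounded variables with total mean at most $(R-3\varepsilon/4)n$. Hoeffding's
inequality gives $\Tr\sigma\Pi_{R-\varepsilon/2}\ge1-e^{-\Omega(n)}$. By
Lemma~\ref{lem:lift}, the expected loss in round $t$ is at most
$\Tr\tilde c_t\rho_t+3\varepsilon/4+o(1)$. Combine this with \eqref{eq:ftrl}.
Between rounds the learner stores only the $O(n)$ coefficients of the cumulative
loss.
\end{proof}

\begin{remark}[Scope]
Since $G_r\le Q_r$, Theorem~\ref{thm:optimal} shows that this learner is optimal
among bounded quantum learners. Only the ratio $\delta/\gamma_0$ on each block
matters. The noise may therefore grow in proportion to the dissipation rate,
which assumption (R2) of~\cite{tys} excludes.
\end{remark}

\subsection{The regret separation and the adaptive transcript}

\begin{theorem}[Unconditional separation]
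\label{thm:separation}
For each $R\ne\frac12$ there is $b>0$ such that the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Quantum achievability.} Let $R>\frac12$. A quantum learner with
$\poly(n)$ queries per round has expected regret at most $3\sqrt{nT}$, for every
regular $h$ and every adversary. It runs in time $\poly(n,T)$ for each of the
following classes: masking losses $\one[y\ne z_t]$, functions of the Hamming
weight, and lattice losses in one dimension.

\item \emph{Lower bound.} On a constant masking loss and random $h$, every
$b$-bounded classical learner has expected regret at least $(1-e^{-bn})T$. If
$R<\frac12$, so does every $b$-bounded quantum learner.

\item \emph{Adaptive transcript.} Let $R>\frac12$ and $T\ge4n$, and run the
learner of (i) on a constant masking loss. Every $b$-bounded classical
simulator of $(x_1,\dots,x_T)$ has error at least $1-e^{-bn}$ on average
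over~$h$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i).} Use the diagonal Gibbs state
$\rho_t\propto\exp(-\eta\sum_{s<t}c_s)$. In any diagonal state, $N$ is binomial
with parameters $(n,\frac12)$. So Lemma~\ref{lem:lift}, with $\frac12<r<R$,
lifts $\rho_t$ with error $e^{-\Omega(n)}$. Apply (F1) to diagonal states. For
the three classes, $\rho_t$ can be sampled respectively by listing the labels
seen so far, by drawing the Hamming weight first, and by transfer matrices.

\emph{Part (ii).} Let $A=\{z\}$ and choose $\varepsilon$ with
$R+\varepsilon<1$. The density of $A$ in any subcube with at most
$(R+\varepsilon)n$ fixed bits is at most $2^{-(1-R-\varepsilon)n}$, so
Lemma~\ref{lem:classical} applies. If $R<\frac12$, choose $\varepsilon$ with
$R+\varepsilon<\frac12$. Then
$\|\Pi_{R+\varepsilon}\ket z\|^2$ is a binomial tail of size $e^{-\Omega(n)}$,
so Lemma~\ref{lem:quantum} applies. In both cases each round costs $1$ except
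with probability $e^{-\Omega(n)}$. For regular $h$, some fixed action costs $0$.

\emph{Part (iii).} Since $\eta(T-1)\ge2n-1$, the state $\rho_T$ puts weight
$1-e^{-\Omega(n)}$ on $z$. So $h(x_T)=z$ with probability $1-e^{-\Omega(n)}$ in
the true transcript. By Lemma~\ref{lem:classical}, this event has probability
$e^{-\Omega(n)}$ in the simulated one.
\end{proof}

\begin{remark}[Relation to earlier work, and local losses]
For a single masking loss at high rate, the underlying search separation is
that of Yamakawa and Zhandry~\cite{yz}. Theorem~\ref{thm:optimal} shows that
local losses already give a nearly maximal gap. The loss $c=1-(|y|/n)^p$ is
$p$-local and $p$-Lipschitz, and $S_r(c)=1-(\frac{1+r}2)^p+o(1)$. For any
$R\in(\frac12,1)$ and a large constant $p$, the classical average regret is
therefore arbitrarily close to $1$, while part~(i) still applies.
\end{remark}

\subsection{Application: the Ising chain (detailed)}
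\label{app:ising}

The loss of Section~\ref{sec:ising} is a $2$-Lipschitz lattice loss. On a
subcube, a bond disagrees with probability $\frac12$ unless both of its ends are
fixed. At most $rn$ bonds have both ends fixed, and a constant run achieves this
number up to $O(1)$. Thus $S_r(c)=(1-r)/2+o(1)$.

By (F3), $\lambda_{\min}(c+\Gamma N/n)$ tends to
\[
e(\Gamma)=\frac{1+\Gamma}2-\frac1{2\pi}\int_0^\pi\sqrt{1+\Gamma^2+2\Gamma\cos\theta}\,d\theta .
\]
The eigenvalue lies in $[0,1]$ and has slope at most one in $\Gamma$. So the
maximum defining $G_r$ may be restricted to $\Gamma\le1/r$, where the
convergence is uniform. Hence $G_r(c)\to g(r)$, with $g$ as in
\eqref{eq:ising}. The function $g$ is convex, hence continuous on $(0,1)$. For
$T\gg n$, Theorems~\ref{thm:optimal}(ii) and~\ref{thm:dissipative} place the
optimal quantum loss between $g(R+\varepsilon)-\varepsilon-o(1)$ and
$g(R-\varepsilon)+\varepsilon+o(1)$. The critical values follow from
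$e(1)=1-\frac2\pi$ and $e'(1)=\frac12-\frac1\pi$.

Now let $H=-\sum_{i<n}Z_iZ_{i+1}$. Under $\mu$ the bonds $\xi_i=Z_iZ_{i+1}$ are
independent, with $\E\xi_i=\tanh\beta$ and $\E e^{-\beta\xi_i}=1/\cosh\beta$. At
an interior site, $\psi(y^i)/\psi(y)=e^{-\beta(\xi_{i-1}+\xi_i)}$. The law of
large numbers gives
\[
F=\tfrac12\tanh^2\beta,\qquad u=-\tanh\beta .
\]
Also $S_r(H/n)\ge-r$, and $\ket\psi$ is obtained from a product state by a
ladder of CNOT gates. Theorem~\ref{thm:window} now gives
\eqref{eq:isingwindow}, and quantum hardness for $\tanh\beta>\sqrt{2R}$.

\section{Properties of the code}
\label{app:code}

\begin{lemma}[Regularity]
\label{lem:regular}
A uniformly random $h$ is regular with probability at least $1-2^{-n}$.
\end{lemma}

\begin{proof}
Let $Y=2^n\Pr_{x\in C}[h(x)=y]$, so that $\E_hY=1$. Two independent uniform
codewords share a site with probability at most $n/|\Sigma|$. Otherwise their
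features are independent. Thus $\operatorname{Var}Y\le2^nn/|\Sigma|$. By
Chebyshev's inequality and a union bound over $y$, regularity fails with
probability at most $n(16/q)^n\le2^{-n}$.
\end{proof}

\begin{lemma}[Decoding the dual]
\label{lem:dual}
Fix $r<R$. The words with at most $rn$ nonzero symbols in a given coset of
$C^\perp$ can be listed in polynomial time.
\end{lemma}

\begin{proof}
Up to nonzero scalings of its $n^2$ field coordinates, $C^\perp$ is the
$n$-folded Reed--Solomon code of rate $1-k/n$. The scalings preserve the number
of nonzero symbols. The radius in (F2) tends to $sR/(s+1)$, which exceeds $r$
for a large constant $s$. Decode any representative of the coset and test the
at most $q^{s-1}$ candidates.
\end{proof}

The last lemma is the list-recovery bound of Guruswami and Rudra~\cite{gr}. We
repeat their argument because our lists are nearly exponential in size.

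\begin{lemma}[List recovery]
\label{lem:recover}
For all $\varepsilon,a>0$ there is $b>0$ such that the following holds. For
every set $D$ of at most $2^{bn/\log n}$ sites, at most $e^{an}$ codewords have
$(R+\varepsilon)n$ or more sites in $D$.
\end{lemma}

\begin{proof}
Put $K=kn$, $v=\lfloor an/\ln q\rfloor$ and $m=\lceil2v/\varepsilon\rceil$. Each
$(i,\sigma)\in D$ gives the points
\[
(\omega^{(i-1)n+j},\sigma_{j+1},\dots,\sigma_{j+v})\in\F_q^{v+1},
\qquad 0\le j\le n-v .
\]
We seek a nonzero polynomial $P(X,Y_1,\dots,Y_v)$ that vanishes to order $m$ at
all these points and has $(1,K,\dots,K)$-weighted degree less than
$(1+\varepsilon)mK$. The number of linear conditions is at most
$n|D|(m+v)^{v+1}/(v+1)!$. The number of monomials is at least the volume of the
corresponding simplex, which is $K((1+\varepsilon)m)^{v+1}/(v+1)!$. Since
$K\ge n$ and $m+v\le(1+\varepsilon/2)m$, such a $P$ exists if
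\[
|D|<\Bigl(\frac{1+\varepsilon}{1+\varepsilon/2}\Bigr)^{v+1}.
\]
This holds for small $b$, because $v=\Theta(n/\log n)$.

Suppose the codeword of $f$ has at least $(R+\varepsilon)n$ sites in $D$. Then
the polynomial
\[
P\bigl(X,f(X),f(\omega X),\dots,f(\omega^{v-1}X)\bigr)
\]
vanishes to order $m$ at $(R+\varepsilon)n(n-v+1)\ge(1+\varepsilon)K$ or more
distinct points. Its degree is less than $(1+\varepsilon)mK$, so it is zero.

The polynomial $E=X^{q-1}-\omega$ is irreducible over $\F_q$, and
$f(\omega X)\equiv f(X)^q\pmod E$~\cite{gr}. Divide $P$ by the largest power of
$E$ that divides it. Then $f\bmod E$ is a root of
$P(X,Y,Y^q,\dots,Y^{q^{v-1}})$, viewed as a polynomial in $Y$ over the field
$\F_q[X]/(E)$. The total degree of $P$ in $Y_1,\dots,Y_v$ is less than
$(1+\varepsilon)m<q$. So this polynomial is nonzero and has degree less than
$q^v$. Distinct $f$ have distinct residues because $\deg f<q-1$. Hence there are
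at most $q^v\le e^{an}$ such codewords.
\end{proof}

\end{document}
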